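\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\blf}{\mathbf f}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\gen}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\gradG}{\nabla_\Gamma}
\newcommand{\gradGh}{\nabla_{\Gamma_h}}
\newcommand{\DeltaG}{\Delta_\Gamma}
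\newcommand{\divG}{\operatorname{div}_\Gamma}
\newcommand{\curlG}{\operatorname{curl}_\Gamma}
\newcommand{\vcurlG}{\operatorname{\mathbf{curl}}_\Gamma}
\newcommand{\vcurlGh}{\operatorname{\mathbf{curl}}_{\Gamma_h}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Finite Element Error Bounds for Surface Stokes Equations\\
in Stream Function Formulation on Surfaces of Arbitrary Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the trace finite element discretization of the stream function--vorticity system for Stokes flow on a closed surface $\Gamma\subset\R^3$. Brandner and Reusken analyzed this method for a simply connected, exactly represented surface and friction coefficient $\alpha=1$. We remove these three restrictions. A surface of genus $\gen$ requires $2\gen$ additional unknowns, and neither harmonic fields nor Killing fields have to be computed. With elements of degree $k\ge1$ and a surface approximation of order $q\ge k$, the stream function, the vorticity, the velocity and the pressure all converge with order $k$ in $H^1$ and order $k+1$ in $L^2$. More generally, we derive bounds, uniform in $\alpha\ge0$, for the norms from $H^1$ to $H^{1-k}$ and for forces with regularity from $L^2$ to $H^k$. Matching lower bounds show that none of the resulting orders can be improved.
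\end{abstract}

\section{Introduction}
Viscous flow in a thin film or a membrane is commonly modeled by (Navier--)Stokes equations on a surface $\Gamma$, cf.\ \cite{JOR}. The velocity $\bu$ has to be tangential and divergence-free. Both constraints are built into the representation $\bu=\vcurlG\psi$ by a stream function, which was used for computations in \cite{NVW} and analyzed in \cite{Re}. With the vorticity $\phi$ as a second unknown, the Stokes equations become
\begin{equation}\label{intro1}
 \phi-\DeltaG\psi=0,\qquad -\DeltaG\phi+2\divG\big((\alpha-K)\gradG\psi\big)=2\curlG\blf .
\end{equation}
Here $K$ is the Gaussian curvature, $\alpha\ge0$ a friction coefficient and $\blf$ the force. As in the Ciarlet--Raviart method \cite{CR}, this system can be discretized with continuous scalar finite elements.

For the trace finite element method (TraceFEM) of degree $k$, an error analysis is due to Brandner and Reusken \cite{BR}; see also \cite{Br} and the numerical study \cite{BJPRV}. Their main result \cite[Theorem~5.8]{BR} yields order $k$ for $\psi$ and $\phi$ in $H^1(\Gamma)$. It assumes that $\Gamma$ is simply connected, that $\alpha=1$ and that there is no geometry error. Its $L^2$ bound for $\phi$ is one order short of optimal, it contains no $L^2$ bound for $\psi$, and for $k=1$ it needs $\psi\in H^3(\Gamma)$ rather than $\psi\in H^2(\Gamma)$. In \cite[Remark~4.1]{BR} the topological restriction and the loss of one order in the reconstruction of the velocity are named as the two drawbacks of the approach.

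Later work on the fourth order equation for $\psi$ includes the $C^0$ interior penalty method of Neilan and Wan \cite{NW} and the Morley method of Wu and Zhou \cite{WZ}. Both analyses cover geometry errors, on simply connected surfaces. Second order splittings of other fourth order surface equations are analyzed for linear elements in \cite{EFH,SGJW}. For general topology, Br\"uers, Lehrenfeld and Wardetzky \cite{BLW} add an equation for the harmonic part of the velocity and prove equivalence to the velocity formulation. Methods based on vector-valued spaces have no topological restriction, cf.\ \cite{BDL,DK,HXZ}, and in \cite{BLBW} an $H(\mathrm{div})$-conforming method is rewritten in terms of a stream function and discrete harmonic fields. We do not know of an error analysis of the scalar mixed method for positive genus.

In this paper we determine the order of convergence of that method on every smooth closed surface and for every $\alpha\ge0$. Let $v$ be one of the unknowns $\psi,\bu,\phi,p$, with $p$ the pressure. Put $j=2$ for $\psi$, $j=1$ for $\bu$, and $j=0$ for $\phi$ and $p$. All unknowns are approximated with the \emph{same} degree $k$, on a surface at distance $O(h^{q+1})$ from $\Gamma$. For integers $0\le r,t\le k$ we prove
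\begin{equation}\label{intro2}
 \|v-v_h\|_{H^{1-t}(\Gamma)}\le C\big(h^{\min\{r+j+t,\ k+t,\ k+r\}}+h^{q+1}\big)\|\blf\|_{H^r(\Gamma)},
\end{equation}
with $C$ independent of $\alpha$. This is the statement for a stabilization parameter of size $h$; Theorems~\ref{thmMain} and \ref{thmRec} cover its whole usual range. For uniformity as $\alpha\to0$ the force must be orthogonal to the Killing fields, since otherwise the exact solution is unbounded. The first exponent in \eqref{intro2} is sharp for all $v,k,r,t$ (Theorem~\ref{thmSharp}). Our lower bounds also show that the $H^3$ assumption for $k=1$ in \cite{BR} cannot be weakened.

For genus zero and $\alpha=1$ the discrete coupled system is exactly that of \cite{BR}. We add three things to the method. First, $\psi_h$ may have constant jumps across $2\gen$ cuts. This device is classical for scalar potentials, cf.\ \cite{GK}. Second, the Killing fields, which make the problem singular at $\alpha=0$, are removed by a fixed number of solves with a shifted coefficient. A mesh dependent shift is used for this purpose by Bonito, Demlow and Licht \cite{BDL}, together with an eigenvalue computation. We combine the shift with iterated regularization \cite{KC}, so that no eigenvalue problem is solved and the number of Killing fields need not be known. Third, the Cartesian components of $\bu$ are recovered from scalar Laplace--Beltrami problems. These are a surface version of the planar equation $\Delta\bu=\mathbf{curl}\,\phi$ of velocity--vorticity methods \cite{Qu}. Our stability proof uses the idea of \cite[Corollary~5.3]{BR}, namely to compare a discrete function with the solution of a continuous Poisson problem. The error bounds then follow from an estimate of the consistency error that exploits the smoothness of both the solution and the test function, and from duality arguments in the spirit of \cite{FO}.

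Section~\ref{sec2} contains the formulation for arbitrary genus. The discretization of the coupled system is described in Section~\ref{sec3} and the reconstruction of $\bu$ and $p$ in Section~\ref{sec4}. These methods are analyzed in Sections~\ref{sec5} and \ref{sec6}. The lower bounds are proved in Section~\ref{sec7}.

\section{Stream function formulation for arbitrary genus}\label{sec2}
\subsection{Preliminaries}
Let $\Gamma\subset\R^3$ be a compact connected $C^\infty$ surface without boundary, of genus $\gen$. On a tubular neighborhood $U$ we have the signed distance $d$, the normal $\bn=\nabla d$, the Weingarten map $\bH=\nabla^2d$, the projection $\bP=\bI-\bn\bn^T$ and the closest point map $\bp$. A function $v$ on $\Gamma$ is identified with its extension $v\circ\bp$. We use the operators
\begin{gather*}
 \gradG v=\bP\nabla v,\qquad \gradG\bu=\bP\nabla\bu\,\bP,\qquad \divG\bu=\tr\gradG\bu,\qquad E_s(\bu)=\tfrac12(\gradG\bu+\gradG\bu^T),\\
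 \vcurlG v=\bn\times\gradG v,\qquad \curlG\bu=\divG(\bu\times\bn).
\end{gather*}
The inner product of $L^2(\Gamma)$ is $(\cdot,\cdot)$, and norms without a domain refer to $\Gamma$. We set
\[
 b(v,w):=(\gradG v,\gradG w),\qquad |v|_1:=b(v,v)^{1/2}.
\]
The indices $l,r,t$ are always nonnegative integers.

A \emph{multivalued function} on a set $S$ with $\Gamma\subset S\subset U$, or on another subset of $U$ that $\bp$ maps onto $\Gamma$, is a function on the preimage of that set in the universal cover of $U$ which every deck transformation changes by an additive constant. Its derivatives are single-valued. We fix simple closed curves $\gamma_1,\dots,\gamma_{2\gen}$ that form a homology basis of $\Gamma$. The increments of a multivalued function $v$ along these curves are its \emph{periods} $\per v\in\R^{2\gen}$. They vanish if and only if $v$ is single-valued. Up to sign, $\per_iv$ is the flux of $\vcurlG v$ across $\gamma_i$.

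By the Hodge theorem there are smooth multivalued functions $\vartheta_1,\dots,\vartheta_{2\gen}$ on $\Gamma$ with $\DeltaG\vartheta_i=0$ whose period vectors are the unit vectors of $\R^{2\gen}$. They are needed only in the analysis. We split $v=v_0+\sum_i(\per_iv)\vartheta_i$ with $v_0$ single-valued, and define for $s\in\mathbb Z$
\[
 X^s:=H^s(\Gamma)/\R\oplus\operatorname{span}\{\vartheta_1,\dots,\vartheta_{2\gen}\},\qquad
 \|v\|_s:=\min_{c\in\R}\|v_0-c\|_{H^s}+|\per v| .
\]
The splitting is $b$-orthogonal. Together with elliptic regularity this gives $\|v\|_1\sim|v|_1$ and
\begin{equation}\label{norms}
 \|v\|_{1-t}\sim\sup_{z\in X^{t+1}}\frac{b(v,z)}{\|z\|_{t+1}},\qquad
 \|\gradG v\|_{H^{-t}}\lesssim\|v\|_{1-t},\qquad
 \|v\|_2\sim\|\DeltaG v\|_{L^2}+|\per v| .
\end{equation}
If $v$ is single-valued, single-valued $z$ suffice in the supremum. Throughout, the constants in $\lesssim$, $\sim$ and $O(\cdot)$ do not depend on $\alpha$, $\blf$, the mesh size $h$ or the position of $\Gamma$ in the mesh.

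\subsection{The surface Stokes problem and the coupled system}
For a tangential force $\blf\in H^r(\Gamma)^3$ we seek a tangential velocity $\bu$ and a pressure $p$ with mean zero such that, in the weak sense,
\begin{equation}\label{stokes}
 -\bP\divG E_s(\bu)+\alpha\bu+\gradG p=\blf,\qquad \divG\bu=0 .
\end{equation}
The Killing fields are the tangential fields with $E_s(\bu)=0$. They form a finite dimensional space $E$ of smooth divergence-free fields.

\begin{assumption}\label{ass1}
We are in one of the following two cases.
\begin{itemize}
\item[\rm(A)] $\alpha\ge\alpha_0$ with a fixed $\alpha_0>0$. If $E=\{0\}$, then $\alpha_0=0$ is also allowed.
\item[\rm(B)] $0\le\alpha\le1$ and $\blf$ is $L^2$-orthogonal to $E$. We then set $\alpha_0:=0$ and consider the solution $\bu$ that is orthogonal to $E$.
\end{itemize}
\end{assumption}
Constants may depend on $\alpha_0$. For $\gen\ge2$ there are no nonzero Killing fields, so that (A) covers all $\alpha\ge0$. We define
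\[
 b_K(\psi,\xi):=2\big((\alpha-K)\gradG\psi,\gradG\xi\big),\qquad g(\xi):=-2(\blf,\vcurlG\xi).
\]

\begin{lemma}\label{lemIdent}
The operator $\vcurlG$ is an isomorphism from $X^2$ onto the space of tangential divergence-free $H^1$ fields. For $\psi,\xi\in X^2$,
\begin{equation}\label{ident}
 2\big(E_s(\vcurlG\psi),E_s(\vcurlG\xi)\big)+2\alpha\, b(\psi,\xi)=(\DeltaG\psi,\DeltaG\xi)+b_K(\psi,\xi).
\end{equation}
\end{lemma}
\begin{proof}
The first claim is the Hodge decomposition, since the fields $\vcurlG\vartheta_i$ span the harmonic fields. For smooth tangential divergence-free $\bu$ one has the pointwise identity \cite{Re}
\begin{equation}\label{weitz}
 \bP\divG E_s(\bu)=\tfrac12\vcurlG\curlG\bu+K\bu .
\end{equation}
We apply it to $\bu=\vcurlG\psi$, for which $\curlG\bu=\DeltaG\psi$, multiply by $\vcurlG\xi$ and integrate by parts. Only single-valued quantities occur. This gives \eqref{ident} for smooth functions, and density gives the general case.
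\end{proof}

Let $\tilde E\subset X^2$ be the preimage of $E$. In case (B) let $Q$ be the $b$-orthogonal projection of $X^1$ onto $\tilde E$, and in case (A) let $Q:=0$. Since $\tilde E$ is a finite dimensional space of smooth functions, \eqref{norms} shows that $\|Qv\|_l\lesssim\|v\|_{1-t}$ for all $l,t$. We put
\[
 c(\psi,\xi):=b_K(\psi,\xi)+2b(Q\psi,\xi),\qquad a(\psi,\xi):=(\DeltaG\psi,\DeltaG\xi)+c(\psi,\xi),\qquad \omega:=1+\alpha .
\]
Both forms are symmetric. The coupled system reads: find $\psi\in X^1$ and $\phi\in H^1(\Gamma)$ with
\begin{equation}\label{cont}
\begin{aligned}
 (\phi,\eta)+b(\psi,\eta)&=0&&\text{for all }\eta\in H^1(\Gamma),\\
 b(\phi,\xi)-c(\psi,\xi)&=g(\xi)&&\text{for all }\xi\in X^1 .
\end{aligned}
\end{equation}

\begin{lemma}\label{lemReg}
We have $a(\xi,\xi)\gtrsim\|\xi\|_2^2+\omega|\xi|_1^2$ on $X^2$. For every tangential $\blf\in H^r(\Gamma)^3$, orthogonal to $E$ or not, \eqref{cont} has a unique solution. It satisfies $\phi=\DeltaG\psi$ and
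\begin{equation}\label{reg}
 \|\psi\|_{r+3}+\omega^{1/2}\|\psi\|_{r+2}+\omega\|\psi\|_{r+1}\lesssim\|\blf\|_{H^r}.
\end{equation}
Under Assumption~\ref{ass1}, $Q\psi=0$ and $\bu=\vcurlG\psi$ is the velocity in \eqref{stokes}.
\end{lemma}
\begin{proof}
For $\alpha=\alpha_0$ the form $a$ is positive definite by \eqref{ident}. It differs from the inner product $(\DeltaG\cdot,\DeltaG\cdot)+b(\cdot,\cdot)$ of $X^2$ by a form that is bounded on $X^1$. As $X^2\subset X^1$ is compact, $a$ is coercive on $X^2$. Increasing $\alpha$ adds $2(\alpha-\alpha_0)b$, which proves the first claim.

Hence there is a unique $\psi\in X^2$ with $a(\psi,\cdot)=-g$, and $\omega\|\psi\|_1\lesssim\|\blf\|_{L^2}$. In particular the periods obey this bound. The single-valued part solves
\[
 \DeltaG^2\psi_0-2\alpha\DeltaG\psi_0=-2\divG\big(\blf\times\bn+K\gradG\psi-\gradG Q\psi\big).
\]
Expansion in eigenfunctions of $\DeltaG$ bounds the left-hand side of \eqref{reg}, for $\psi_0$, by a multiple of $\|\blf\|_{H^r}+\|\psi\|_{r+1}$. Induction on $r$ yields \eqref{reg}. The first equation in \eqref{cont} says that $\psi\in X^3$ and $\phi=\DeltaG\psi$, and the second is then equivalent to $a(\psi,\cdot)=-g$.

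In case (B) with $\blf\perp E$, the test function $Q\psi$ gives $2\omega|Q\psi|_1^2=0$. So $Q\psi=0$ in both cases. By Lemma~\ref{lemIdent}, the equation $a(\psi,\cdot)=-g$ is then \eqref{stokes} tested with divergence-free fields.
\end{proof}

The next lemma characterizes velocity and pressure by scalar Laplace--Beltrami problems. Let $\be_1,\be_2,\be_3$ be the standard basis of $\R^3$ and $\bB:=(\tr\bH)\bP-2\bH$.

\begin{lemma}\label{lemVel}
The components $u_i=\bu\cdot\be_i$ have mean zero, and for all $\eta\in H^1(\Gamma)$
\begin{align}
 b(u_i,\eta)&=(\phi\,\be_i\times\bn+n_i\bB\vcurlG\psi,\gradG\eta),\label{vel}\\
 b(p,\eta)&=(K\vcurlG\psi+\blf,\gradG\eta).\label{pres}
\end{align}
\end{lemma}
\begin{proof}
The field $\ba:=\bP\be_i=\gradG x_i$ satisfies $\gradG\ba=-n_i\bH$. Since $u_i=\bu\cdot\ba$ and $\divG\bu=0$, the mean of $u_i$ vanishes. In an oriented orthonormal tangent frame one checks
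\begin{align*}
 \gradG u_i&=(\gradG\bu)^T\ba-n_i\bH\bu,\\
 (\gradG\bu)^T\ba&=(\gradG\bu)\ba+(\curlG\bu)\,\ba\times\bn,\\
 \vcurlG\big(\bn\cdot(\ba\times\bu)\big)&=(\gradG\bu)\ba-(\gradG\ba)\bu+(\divG\ba)\bu-(\divG\bu)\ba .
\end{align*}
Combining these relations we get
\[
 \gradG u_i=\phi\,\be_i\times\bn+n_i\bB\bu+\vcurlG\big(\bn\cdot(\ba\times\bu)\big).
\]
The last term is orthogonal to all gradients, which proves \eqref{vel}. As in \cite{BR}, \eqref{pres} follows by inserting \eqref{weitz} into \eqref{stokes} and testing with $\gradG\eta$.
\end{proof}

\section{Trace finite element discretization of the coupled system}\label{sec3}
Let $\Gamma_h\subset U$ be a closed Lipschitz surface that $\bp$ maps bijectively onto $\Gamma$. From a shape regular, quasi-uniform tetrahedral mesh of size $h$ we select the elements that meet $\Gamma_h$ in a set of positive area. Their union is $\Omega_h^\Gamma$, and $V_h$ is the space of continuous piecewise polynomials of degree $k\ge1$ on $\Omega_h^\Gamma$. The parametrically mapped meshes and spaces of \cite{GLR} are admitted as well. We always assume $h\le h_0$, with $h_0$ sufficiently small and independent of $\alpha$.

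Let $X_h$ be the corresponding space of \emph{multivalued} finite element functions, modulo constants. It has a simple basis. Take the multivalued step function that is locally constant off the cut $\bp^{-1}(\gamma_i)$ and jumps by one across it, and let $\chi_i$ be its nodal interpolant. The gradient of $\chi_i$ is supported in the elements that meet the cut. The periods of the $\chi_i$ form the intersection matrix of the curves $\gamma_i$, which is invertible. Therefore
\[
 X_h=V_h/\R\oplus\operatorname{span}\{\chi_1,\dots,\chi_{2\gen}\}.
\]
The nodal interpolation operator $I_h$ maps $X^2$ to $X_h$ and preserves periods.

Let $\bn_h$ be the unit normal of $\Gamma_h$, extended to $\Omega_h^\Gamma$, and $\vcurlGh:=\bn_h\times\gradGh$. We use the forms of \cite{BR}:
\begin{gather*}
 m_h(v,w):=\int_{\Gamma_h}vw\,ds_h,\qquad b_h(v,w):=\int_{\Gamma_h}\gradGh v\cdot\gradGh w\,ds_h,\\
 b_{h,K}(v,w):=2\int_{\Gamma_h}(\alpha-K_h)\gradGh v\cdot\gradGh w\,ds_h,\qquad
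 g_h(w):=-2\int_{\Gamma_h}\blf_h\cdot\vcurlGh w\,ds_h,\\
 s_h(v,w):=\rho\int_{\Omega_h^\Gamma}(\bn_h\cdot\nabla v)(\bn_h\cdot\nabla w)\,dx,\qquad h\lesssim\rho\lesssim h^{-1}.
\end{gather*}
Furthermore $A_h:=b_h+s_h$, $\|v\|_A:=A_h(v,v)^{1/2}$ and $|v|_\st:=s_h(v,v)^{1/2}$.

\begin{assumption}\label{ass2}
For some $q\ge1$ the following holds.
\begin{itemize}
\item[\rm(i)] $|d|\lesssim h^{q+1}$ on $\Gamma_h$, and $|\bn-\bn_h|\lesssim h^q$ on $\Gamma_h$ and on $\Omega_h^\Gamma$.
\item[\rm(ii)] $\|K-K_h\|_{L^\infty(\Gamma_h)}\lesssim h^{q+1}$ and $\|\blf-\blf_h\|_{L^2(\Gamma_h)}\lesssim h^{q+1}\|\blf\|_{H^r}$.
\item[\rm(iii)] $\|\cdot\|_A$ is a norm on $V_h/\R$, and $\|v-I_hv\|_A\lesssim h^l\|v\|_{l+1}$ for $v\in X^{l+1}$, $1\le l\le k$.
\end{itemize}
The case of exact geometry and data is included as $q=\infty$, $h^q:=0$.
\end{assumption}

\begin{remark}
For single-valued functions, (i) and (iii) are the standard properties of TraceFEM with exact, piecewise planar or isoparametric geometry \cite{BHLM,GLR}. The interpolation bound is proved element by element and involves only derivatives of $v$ of order at least one. It therefore holds for multivalued functions, too. The condition on $K_h$ is met, for example, by any fixed smooth extension of $K$.
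\end{remark}

The discrete system reads: find $\psi_h\in X_h$ and $\phi_h\in V_h$ with
\begin{equation}\label{disc}
\begin{aligned}
 m_h(\phi_h,\eta_h)+A_h(\psi_h,\eta_h)&=0&&\text{for all }\eta_h\in V_h,\\
 A_h(\phi_h,\xi_h)-b_{h,K}(\psi_h,\xi_h)&=g_h(\xi_h)&&\text{for all }\xi_h\in X_h .
\end{aligned}
\end{equation}
In case (A) this defines the discrete solution. In case (B) the system can be singular or nearly so, and we only solve shifted versions of it. For $\beta\ge0$ and a functional $\ell$ on $X_h$, let $S_\beta\ell=(\psi',\phi')$ be the solution of \eqref{disc} with $\alpha$ replaced by $\beta+h$ and $g_h$ by $\ell$. Define the new functional $T_\beta\ell:=-2h\,b_h(\psi',\cdot)$. \emph{In case (B) the discrete solution is}
\begin{equation}\label{filter}
 (\psi_h,\phi_h):=\sum_{i=0}^{2k-1}S_\alpha T_\alpha^i\,\big(I-T_0^{2k}\big)g_h .
\end{equation}
This takes $4k$ solves with at most two different matrices and uses no information about $E$.

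\section{Reconstruction of velocity and pressure}\label{sec4}
Let $\tilde\bn_h$ and $\bB_h$ approximate $\bn$ and $\bB$ with an error $O(h^{q+1})$ in $L^\infty(\Gamma_h)$. As for $K_h$, fixed smooth extensions will do, for instance those given by the derivatives of a level set function. We discretize \eqref{vel} and \eqref{pres} in the space $V_h$ itself: find $u_{h,1},u_{h,2},u_{h,3},p_h\in V_h$, with mean zero on $\Gamma_h$, such that for all $\eta_h\in V_h$
\begin{align}
 A_h(u_{h,i},\eta_h)&=\int_{\Gamma_h}\big(\phi_h\,\be_i\times\tilde\bn_h+\tilde n_{h,i}\bB_h\vcurlGh\psi_h\big)\cdot\gradGh\eta_h\,ds_h,\label{velh}\\
 A_h(p_h,\eta_h)&=\int_{\Gamma_h}\big(K_h\vcurlGh\psi_h+\blf_h\big)\cdot\gradGh\eta_h\,ds_h .\label{presh}
\end{align}
These four problems are uniquely solvable and have the same matrix. The pressure equation is that of \cite{BR}. There the velocity is a stabilized $L^2$ projection of $\tilde\bn_h\times\gradGh\psi_h$, which costs one order of accuracy. In \eqref{velh} this loss is avoided by the use of $\phi_h$.

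\section{Analysis of the coupled system}\label{sec5}
We first treat the geometry errors and the Ritz projection. In Section~\ref{sec52} we analyze a discretization of \eqref{cont} with a perturbed right-hand side. In Section~\ref{sec53} we show that \eqref{filter} solves a problem of that type. The error bounds are collected in Section~\ref{sec54}.

\subsection{Preliminaries}
We introduce
\[
 \delta:=h^{q+1},\qquad \sigma:=(\rho h)^{1/2}h^q,\qquad \eps_l:=h^{\min\{l,k\}}+\sigma,\qquad \eps_{l,t}:=\eps_l\eps_t+\delta .
\]
The range of $\rho$ implies $h\sigma\lesssim\delta\lesssim\sigma\lesssim h$. The numbers $\eps_l$ and $\eps_{l,t}=\eps_{t,l}$ are nonincreasing in each index. The following rules are used without further mention:
\[
 \eps_0\sim1,\qquad \eps_1\sim h,\qquad \eps_{l,0}\sim\eps_l,\qquad \eps_{l,t}\lesssim\eps_{l+t},\qquad \eps_{r,l}\,\eps_t\lesssim\eps_{r,l+t}.
\]

When a finite element function occurs in a norm or form on $\Gamma$, it stands for its trace on $\Gamma_h$, carried to $\Gamma$ by $\bp$. In this way elements of $X_h$ yield elements of $X^1$ with the same periods. On $\Gamma_h$ we have, cf.\ \cite{De},
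\[
 \gradGh v=\bt-(\bn_h\cdot\bt)\bn_h\quad\text{with }\bt:=(\bI-d\bH)\gradG v,\qquad ds=(\bn\cdot\bn_h)\det(\bI-d\bH)\,ds_h .
\]
Note that $\bt\cdot\bn=0$, that $\bP(\bn_h\times\bt)=(\bn\cdot\bn_h)\,\bn\times\bt$ and that $1-\bn\cdot\bn_h=O(h^{2q})=O(\delta)$. Hence $ds_h=\mu_h\,ds$ with $|\mu_h-1|\lesssim\delta$, and pointwise
\begin{equation}\label{geo0}
\begin{aligned}
 |\bP\gradGh v-\gradG v|+|\bP\vcurlGh v-\vcurlG v|&\lesssim\delta\,|\gradG v|,\\
 |\bn\cdot\gradGh v|+|\bn\cdot\vcurlGh v|&\lesssim h^q|\gradG v| .
\end{aligned}
\end{equation}
In our forms a normal component is multiplied either by another normal component or by a data error. Consequently, for $v,w$ in $X^1$ or $X_h$,
\begin{equation}\label{geo1}
 |(b_h-b)(v,w)|+\omega^{-1}|(b_{h,K}-b_K)(v,w)|\lesssim\delta|v|_1|w|_1,\qquad |(g_h-g)(w)|\lesssim\delta\|\blf\|_{H^r}|w|_1 .
\end{equation}
For $v\in X^1$ we have $\bn\cdot\nabla v=0$, and $\Omega_h^\Gamma$ lies in a strip of width $O(h)$. Thus
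\begin{equation}\label{geo2}
 |v|_\st\lesssim\sigma|v|_1\qquad\text{for all }v\in X^1 .
\end{equation}

The Ritz projection $\Pi_h:X^1\to X_h$ is defined by
\[
 \per\Pi_hv=\per v,\qquad A_h(\Pi_hv,\eta_h)=b(v,\eta_h)\quad\text{for all }\eta_h\in V_h .
\]

\begin{lemma}\label{lemRitz}
For $v\in X^{l+1}$ we have
\[
 \|v-\Pi_hv\|_A+|\Pi_hv|_\st\lesssim\eps_l\|v\|_{l+1},\qquad \|v-\Pi_hv\|_{1-t}\lesssim\eps_{l,t}\|v\|_{l+1}.
\]
\end{lemma}
\begin{proof}
Let $w_h:=I_hv$ if $l\ge1$ and $w_h:=I_h(v-v_0)$ if $l=0$. In both cases $\per w_h=\per v$ and $\|v-w_h\|_A\lesssim\eps_l\|v\|_{l+1}$. The function $\eta_h:=w_h-\Pi_hv$ is single-valued, so that
\[
 \|\eta_h\|_A^2=A_h(w_h-v,\eta_h)+(A_h-b)(v,\eta_h)\lesssim\eps_l\|v\|_{l+1}\|\eta_h\|_A
\]
by \eqref{geo1} and \eqref{geo2}. With \eqref{geo2} this gives the first bound. The error $e:=v-\Pi_hv$ is single-valued. For $z\in H^{t+1}(\Gamma)$,
\[
 b(e,z)=b(e,z-\Pi_hz)+s_h(\Pi_hv,\Pi_hz)+(b_h-b)(\Pi_hv,\Pi_hz).
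\]
The first bound, applied to $v$ and to $z$, shows that this is $O(\eps_{l,t}\|v\|_{l+1}\|z\|_{t+1})$. Now use \eqref{norms}.
\end{proof}

The following perturbation result will be applied to $\phi$, $u_i$ and $p$.

\begin{lemma}\label{lemScalar}
Let $v\in H^{l+1}(\Gamma)$ and $v_h\in V_h$ have mean zero on $\Gamma$ and on $\Gamma_h$, respectively. Suppose that for some $\by\in L^2(\Gamma)^3$ and $D'\ge0$
\[
 |A_h(v_h,\eta_h)-b(v,\eta_h)-(\by,\gradG\eta_h)|\le D'|\eta_h|_1\qquad\text{for all }\eta_h\in V_h .
\]
Then
\begin{align*}
 \|v-v_h\|_A&\lesssim\eps_l\|v\|_{l+1}+\|\by\|_{L^2}+D',\\
 \|v-v_h\|_{H^{1-t}}&\lesssim\eps_{l,t}\|v\|_{l+1}+\|\by\|_{H^{-t}}+\eps_t\|\by\|_{L^2}+D' .
\end{align*}
\end{lemma}
\begin{proof}
Put $e_h:=v_h-\Pi_hv$. The choice $\eta_h=e_h$ gives $\|e_h\|_A\lesssim\|\by\|_{L^2}+D'$. For $z\in H^{t+1}(\Gamma)$ the choice $\eta_h=\Pi_hz$ gives
\[
 b(e_h,z)=A_h(e_h,\Pi_hz)=(\by,\gradG z)+(\by,\gradG(\Pi_hz-z))+O(D'|z|_1).
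\]
With Lemma~\ref{lemRitz} we obtain both bounds, the second one for $\|v-v_h\|_{1-t}$. It remains to estimate the mean of the error. By the Poincar\'e inequality, $|(v-v_h,1)|=|(v_h,\mu_h-1)|\lesssim\delta|v_h|_1$. This is at most a multiple of $\delta(\|v\|_1+\|\by\|_{L^2}+D')$, which is covered by the second bound.
\end{proof}

\subsection{Error analysis for a perturbed problem}\label{sec52}
Let $c_h(\cdot,\cdot):=b_{h,K}(\cdot,\cdot)+2b(Q\cdot,\cdot)$. For a functional $\ell$ on $X_h$ we consider the problem: find $\psi_h\in X_h$, $\phi_h\in V_h$ with
\begin{equation}\label{aux}
\begin{aligned}
 m_h(\phi_h,\eta_h)+A_h(\psi_h,\eta_h)&=0&&\text{for all }\eta_h\in V_h,\\
 A_h(\phi_h,\xi_h)-c_h(\psi_h,\xi_h)&=\ell(\xi_h)&&\text{for all }\xi_h\in X_h .
\end{aligned}
\end{equation}
In case (A) and for $\ell=g_h$ this is \eqref{disc}. In case (B) it is only a tool for the analysis. \emph{In this subsection $\blf$ need not be orthogonal to $E$}, and $(\psi,\phi)$ is the solution of \eqref{cont}.

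\subsubsection{Stability}
Since $m_h$ may be only semidefinite on $V_h$, a discrete Laplacian need not exist on all of $X_h$. Let $Y_h$ be the space of those $\xi_h\in X_h$ for which there is a $\zeta_h\in V_h$ with
\[
 m_h(\zeta_h,\eta_h)+A_h(\xi_h,\eta_h)=0\qquad\text{for all }\eta_h\in V_h .
\]
The trace of $\zeta_h$ is unique and is denoted by $\Delta_h\xi_h$. If $\xi\in X^2$, then $A_h(\Pi_h\xi,\eta_h)=-(\DeltaG\xi,\eta_h)$. Hence $\Pi_h\xi\in Y_h$, and $\Delta_h\Pi_h\xi$ is the $m_h$-orthogonal projection of $\mu_h^{-1}\DeltaG\xi$ onto the traces of $V_h$. For $\varrho_\xi:=\mu_h\Delta_h\Pi_h\xi-\DeltaG\xi$ we conclude, using Lemma~\ref{lemRitz} to approximate $\DeltaG\xi$,
\begin{equation}\label{rho}
 (\varrho_\xi,\eta_h)=0\ \text{ for all }\eta_h\in V_h,\qquad
 \|\varrho_\xi\|_{L^2}\lesssim\|\xi\|_2,\qquad \|\varrho_\xi\|_{L^2}\lesssim\eps_{t,1}\|\xi\|_{t+3}.
\end{equation}

Conversely, for $\xi_h\in Y_h$ the function $\mu_h\Delta_h\xi_h$ has mean zero. So we can define $L\xi_h\in X^2$ by
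\[
 \DeltaG L\xi_h=\mu_h\Delta_h\xi_h,\qquad \per L\xi_h=\per\xi_h .
\]
Then $\Pi_hL\xi_h=\xi_h$, and Lemma~\ref{lemRitz} gives
\begin{equation}\label{lift}
 |L\xi_h-\xi_h|_1+|\xi_h|_\st\lesssim h\|L\xi_h\|_2 .
\end{equation}
On $Y_h$ we define a symmetric form and a norm by
\[
 a_h(\xi_h,\xi_h'):=m_h(\Delta_h\xi_h,\Delta_h\xi_h')+c_h(\xi_h,\xi_h'),\qquad \tn{\xi_h}^2:=\|L\xi_h\|_2^2+\omega|\xi_h|_1^2 .
\]

\begin{lemma}\label{lemStab}
We have $a_h(\xi_h,\xi_h)\gtrsim\tn{\xi_h}^2$ on $Y_h$. Problem \eqref{aux} has a unique solution. It satisfies $\psi_h\in Y_h$ and
\begin{equation}\label{reduced}
 a_h(\psi_h,\xi_h)=-\ell(\xi_h)\qquad\text{for all }\xi_h\in Y_h .
\end{equation}
\end{lemma}
\begin{proof}
For $\alpha=\alpha_0$, \eqref{geo1} and \eqref{lift} give $|a_h(\xi_h,\xi_h)-a(L\xi_h,L\xi_h)|\lesssim h\|L\xi_h\|_2^2$ and $|\xi_h|_1\lesssim\|L\xi_h\|_2$. Coercivity for small $h$ follows from Lemma~\ref{lemReg}. Increasing $\alpha$ adds $2(\alpha-\alpha_0)b_h(\xi_h,\xi_h)$, so it holds for all admissible $\alpha$.

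The first equation in \eqref{aux} means that $\psi_h\in Y_h$ and that $\phi_h$ has the trace $\Delta_h\psi_h$. For $\xi_h\in Y_h$ we then have $A_h(\phi_h,\xi_h)=-m_h(\Delta_h\psi_h,\Delta_h\xi_h)$, which gives \eqref{reduced}. If $\ell=0$, we get $\psi_h=0$. Then $\phi_h$ vanishes on $\Gamma_h$, and $\|\phi_h\|_A=0$ by the second equation. Thus $\phi_h=0$. The system is square, so it is uniquely solvable.
\end{proof}

\subsubsection{Consistency}
The consistency error is the functional $\cR(\xi_h):=a_h(\Pi_h\psi,\xi_h)+g(\xi_h)$ on $Y_h$.

\begin{lemma}\label{lemCons}
If $\|\blf\|_{H^r}\lesssim1$, then
\begin{align}
 |\cR(\Pi_h\xi)|&\lesssim\eps_{r,l}\|\xi\|_{l+1}&&\text{for all }\xi\in X^{l+1},\ l\ge1,\label{C1}\\
 |\cR(\xi_h)|&\lesssim\min\{\eps_{r,1},\,\omega^{-1/2}\eps_r\}\,\tn{\xi_h}&&\text{for all }\xi_h\in Y_h .\label{C2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{rho}, $m_h(\Delta_h\Pi_h\psi,\Delta_h\xi_h)=(\phi,\Delta_h\xi_h)$. With the second equation in \eqref{cont} we get $\cR=\cR_1+\cR_2$, where
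\[
 \cR_1(\xi_h):=(\phi,\Delta_h\xi_h)+b(\phi,\xi_h),\qquad \cR_2(\xi_h):=(c_h-c)(\Pi_h\psi,\xi_h)+c(\Pi_h\psi-\psi,\xi_h).
\]
Let $\xi_h=\Pi_h\xi$. We subtract $(\phi,\DeltaG\xi)+b(\phi,\xi)=0$ and obtain, for any $\eta_h\in V_h$,
\[
 \cR_1(\xi_h)=b(\phi,\xi_h-\xi)+(\phi-\eta_h,\varrho_\xi)+(\phi,(1-\mu_h)\Delta_h\xi_h).
\]
The first term is bounded by a multiple of $\|\phi\|_{r+1}\|\xi_h-\xi\|_{1-r}$, to which Lemma~\ref{lemRitz} applies. By the same lemma we can choose $\eta_h$ with $\|\phi-\eta_h\|_{L^2}\lesssim\eps_{r,1}\|\phi\|_{r+1}$. For $l=1$ we use the first bound for $\varrho_\xi$ in \eqref{rho}. For $l\ge2$ we use the second one and $\eps_{r,1}\eps_{l-2,1}\lesssim\eps_{r,l}$. The third term is $O(\delta\|\phi\|_{L^2}\|\xi\|_2)$. Altogether
\begin{equation}\label{R1}
 |\cR_1(\Pi_h\xi)|\lesssim\eps_{r,l}\|\phi\|_{r+1}\|\xi\|_{l+1}.
\end{equation}
In the second term of $\cR_2$ we write $\xi_h=\xi+(\xi_h-\xi)$. By \eqref{norms} and \eqref{geo1},
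\[
 |\cR_2(\Pi_h\xi)|\lesssim\omega\big(\delta|\psi|_1|\xi|_1+\|\Pi_h\psi-\psi\|_{1-l}\|\xi\|_{l+1}+|\Pi_h\psi-\psi|_1|\xi_h-\xi|_1\big)
 \lesssim\eps_{r,l}\,\omega\|\psi\|_{r+1}\|\xi\|_{l+1}.
\]
With \eqref{reg} this proves \eqref{C1}.

Taking $\xi=L\xi_h$ and $l=1$ in \eqref{C1} gives the first bound in \eqref{C2}. For the second one, note that
\[
 |\cR_2(\xi_h)|\lesssim\eps_r\,\omega\|\psi\|_{r+1}|\xi_h|_1\lesssim\omega^{-1/2}\eps_r\tn{\xi_h}.
\]
By \eqref{reg} we have $\|\phi\|_{H^r}\lesssim\omega^{-1/2}$. If $r\ge1$, the same bound for $\cR_1$ therefore follows from \eqref{R1} with $r-1$ in place of $r$, $l=1$ and $\xi=L\xi_h$. If $r=0$, it follows from $|\cR_1(\xi_h)|\le\|\phi\|_{L^2}\|\Delta_h\xi_h\|_{L^2}+|\phi|_1|\xi_h|_1$.
\end{proof}

\subsubsection{Bounds for the errors $\psi-\psi_h$ and $\phi-\phi_h$}

\begin{theorem}\label{thmAux}
Let $\|\blf\|_{H^r}\lesssim1$ and $|\ell(\xi_h)-g(\xi_h)|\le D|\xi_h|_1$ for all $\xi_h\in X_h$. Then the solutions of \eqref{cont} and \eqref{aux} satisfy, for all $t\ge0$,
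\begin{gather}
 \|\psi-\psi_h\|_A\lesssim\eps_{r+2}+D,\qquad \|\psi-\psi_h\|_{1-t}\lesssim\eps_{r+2,t}+\eps_{r,t+2}+D,\label{E1}\\
 \omega\|\psi-\psi_h\|_{1-t}\lesssim\eps_{r,t}+D,\label{E2}\\
 \|\phi-\phi_h\|_A\lesssim\eps_r+D,\qquad \|\phi-\phi_h\|_{H^{1-t}}\lesssim\eps_{r,t}+D .\label{E3}
\end{gather}
\end{theorem}
\begin{proof}
By Lemma~\ref{lemRitz} and \eqref{reg}, $\psi-\Pi_h\psi$ satisfies \eqref{E1} and \eqref{E2}. It thus suffices to prove these bounds for $\theta:=\psi_h-\Pi_h\psi\in Y_h$. From \eqref{reduced} we get
\begin{equation}\label{erreq}
 a_h(\theta,\xi_h)=(g-\ell)(\xi_h)-\cR(\xi_h)\qquad\text{for all }\xi_h\in Y_h .
\end{equation}
Lemma~\ref{lemStab} and \eqref{C2} yield
\begin{equation}\label{super}
 \tn\theta\lesssim\min\{\eps_{r,1},\,\omega^{-1/2}\eps_r\}+\omega^{-1/2}D .
\end{equation}

Let $z\in X^{t+1}$ with $\|z\|_{t+1}=1$. Let $\hat\psi$ be the solution of \eqref{cont} for the force $\frac12\vcurlG z$, that is, for the right-hand side $-b(z,\cdot)$. This force is bounded in $H^t$, so $\|\hat\psi\|_{t+3}+\omega\|\hat\psi\|_{t+1}\lesssim1$. Its consistency error $\hat\cR=a_h(\Pi_h\hat\psi,\cdot)-b(z,\cdot)$ satisfies \eqref{C2} with $t$ in place of $r$. By symmetry of $a_h$ and \eqref{erreq},
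\begin{equation}\label{dual}
 b(\theta,z)=(g-\ell)(\Pi_h\hat\psi)-\cR(\Pi_h\hat\psi)-\hat\cR(\theta).
\end{equation}
The first term is $O(\omega^{-1}D)$. We estimate the other two in two ways. With $l=t+2$ in \eqref{C1} and the first entries of the minima,
\[
 \|\theta\|_{1-t}\lesssim D+\eps_{r,t+2}+\eps_{t,1}(\eps_{r,1}+D)\lesssim\eps_{r,t+2}+D .
\]
Moreover $|\theta|_\st\lesssim h\tn\theta\lesssim\eps_{r,2}+D$ by \eqref{lift}. This proves \eqref{E1}. For $t\ge1$, with $l=t$ in \eqref{C1} and the second entries of the minima,
\[
 \omega\|\theta\|_{1-t}\lesssim D+\eps_{r,t}+\eps_t(\eps_r+D)\lesssim\eps_{r,t}+D .
\]
For $t=0$ this bound follows from $\omega|\theta|_1\le\omega^{1/2}\tn\theta$ and \eqref{super}. This proves \eqref{E2}.

Finally, the second equations of \eqref{cont} and \eqref{aux} give, for $\eta_h\in V_h$,
\[
 A_h(\phi_h,\eta_h)-b(\phi,\eta_h)=(\by,\gradG\eta_h)+(c_h-c)(\psi_h,\eta_h)+(\ell-g)(\eta_h),
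\]
where $\by:=2(\alpha-K)\gradG(\psi_h-\psi)+2\gradG Q(\psi_h-\psi)$. By \eqref{E2} we have $\|\by\|_{H^{-t}}\lesssim\eps_{r,t}+D$ for all $t$, and $\omega|\psi_h|_1\lesssim1+D$. Lemma~\ref{lemScalar} with $l=r$ and $D'\lesssim\delta+D$ yields \eqref{E3}.
\end{proof}

\subsection{Treatment of the Killing fields}\label{sec53}
In this subsection we are in case (B). The form $b_h$ is an inner product on $Y_h$. Indeed, if $b_h(\xi_h,\xi_h)=0$, then $\xi_h$ is single-valued and has a representative with zero trace, so that $\|\xi_h\|_A^2=-m_h(\Delta_h\xi_h,\xi_h)=0$. The associated norm is equivalent to $|\cdot|_1$. Let $\cL_h$ be the $b_h$-selfadjoint operator on $Y_h$ with
\[
 2b_h(\cL_h\xi_h,\xi_h')=m_h(\Delta_h\xi_h,\Delta_h\xi_h')-2\int_{\Gamma_h}K_h\gradGh\xi_h\cdot\gradGh\xi_h'\,ds_h .
\]

\begin{lemma}\label{lemSpec}
There are constants $C,\lambda_*>0$ such that the spectrum of $\cL_h$ lies in $[-Ch^2,Ch^2]\cup[\lambda_*,\infty)$. Let $Q_h$ be the spectral projection for the first interval. There is a linear bijection $J:\tilde E\to Q_hY_h$ with
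\begin{equation}\label{J}
 \|\kappa-J\kappa\|_{1-t}\lesssim\eps_{k,t}|\kappa|_1\qquad\text{for all }\kappa\in\tilde E,\ t\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
We use Section~\ref{sec52} with $\alpha=0$. By Lemma~\ref{lemStab} there is a $\lambda_*>0$ with $b_h(\cL_h\xi_h,\xi_h)\ge\lambda_*b_h(\xi_h,\xi_h)$ whenever $Q\xi_h=0$. So at most $\dim\tilde E$ eigenvalues lie below $\lambda_*$. Let $Q_h$ be their spectral projection.

For $\kappa\in\tilde E$, the solution of \eqref{cont} with force $\vcurlG\kappa$ is $\psi=\kappa$. Let $\kappa_h$ be the first component of the solution of \eqref{aux} with the exact right-hand side $\ell=-2b(\kappa,\cdot)$. By \eqref{E2} with $r=k$ and $D=0$,
\[
 \|\kappa-\kappa_h\|_{1-t}\lesssim\eps_{k,t}|\kappa|_1 .
\]
Equation \eqref{reduced} reads $b_h(\cL_h\kappa_h,\xi_h)=b(Q(\kappa-\kappa_h),\xi_h)$. Therefore
\[
 |(I-Q_h)\kappa_h|_1\lesssim|\cL_h\kappa_h|_1\lesssim\|\kappa-\kappa_h\|_{1-k}\lesssim\eps_{k,k}|\kappa|_1 .
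\]
Hence $J\kappa:=Q_h\kappa_h$ satisfies \eqref{J}. In particular $|J\kappa|_1\sim|\kappa|_1$, so $J$ is injective. It is surjective because $\dim Q_hY_h\le\dim\tilde E$. Finally, $|\cL_hJ\kappa|_1\lesssim|\cL_h\kappa_h|_1\lesssim h^2|J\kappa|_1$, which bounds the eigenvalues below $\lambda_*$.
\end{proof}

\begin{lemma}\label{lemFilter}
The pair \eqref{filter} is well defined. If $\blf\perp E$ and $\|\blf\|_{H^r}\le1$, it solves \eqref{aux} with a functional $\ell$ such that $|\ell(\xi_h)-g(\xi_h)|\lesssim\eps_{r,k}|\xi_h|_1$ for all $\xi_h\in X_h$.
\end{lemma}
\begin{proof}
For $\beta\ge0$ the operator $\cL_h+\beta+h$ is positive definite by Lemma~\ref{lemSpec}. As in the proof of Lemma~\ref{lemStab}, it follows that $S_\beta$ is well defined. If a functional $\ell'$ equals $-2b_h(y_h,\cdot)$ on $Y_h$, with $y_h\in Y_h$, then the first component of $S_\beta\ell'$ is $(\cL_h+\beta+h)^{-1}y_h$. Hence
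\[
 T_\beta\ell'=-2b_h(\tau_\beta(\cL_h)y_h,\cdot)\quad\text{on }X_h,\qquad \tau_\beta(\lambda):=\frac{h}{\lambda+\beta+h}.
\]
Moreover, $S_\alpha\ell'$ solves the unshifted system \eqref{disc} with right-hand side $(I-T_\alpha)\ell'$. By telescoping, \eqref{filter} solves \eqref{disc} with right-hand side $\tilde g_h:=(I-T_\alpha^{2k})(I-T_0^{2k})g_h$. Let $f_h\in Y_h$ satisfy $g_h=-2b_h(f_h,\cdot)$ on $Y_h$. Then $|f_h|_1\lesssim1$ and
\begin{align*}
 \psi_h&=F(\cL_h)f_h,& F&:=h^{-1}(1-\tau_0^{2k})\sum_{i=1}^{2k}\tau_\alpha^i,\\
 \tilde g_h-g_h&=2b_h(G(\cL_h)f_h,\cdot),& G&:=1-(1-\tau_\alpha^{2k})(1-\tau_0^{2k}).
\end{align*}
For $|\lambda|\le Ch^2$ we have $0<\tau_\alpha\le\tau_0=1+O(h)$, and so $|F|+|G|\lesssim1$. For $\lambda\ge\lambda_*$ we have $0<\tau_\alpha\le\tau_0\lesssim h$, and so $|F|\lesssim1$ and $|G|\lesssim h^{2k}\le\eps_{r,k}$.

Let $\kappa\in\tilde E$ with $|\kappa|_1=1$. Since $g(\kappa)=0$, \eqref{norms}, \eqref{geo1} and \eqref{J} give
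\[
 2|b_h(f_h,J\kappa)|=|g_h(J\kappa)|\lesssim|g(J\kappa-\kappa)|+\delta\lesssim\|J\kappa-\kappa\|_{1-r}+\delta\lesssim\eps_{r,k}.
\]
Thus $|Q_hf_h|_1\lesssim\eps_{r,k}$. The bounds for $F$ and $G$ now imply
\begin{equation}\label{small}
 |\psi_h|_1\lesssim1,\qquad |Q_h\psi_h|_1+|G(\cL_h)f_h|_1\lesssim\eps_{r,k}.
\end{equation}
The pair \eqref{filter} solves \eqref{aux} with $\ell:=\tilde g_h-2b(Q\psi_h,\cdot)$. By \eqref{small}, Theorem~\ref{thmAux} applies with $D\lesssim\eps_{r,k}+|Q\psi_h|_1$. To bound $Q\psi_h$ we write
\[
 b(\psi_h,\kappa)=b(\psi_h,J\kappa)+b(\psi,\kappa-J\kappa)+b(\psi_h-\psi,\kappa-J\kappa).
\]
The first term is $b_h(Q_h\psi_h,J\kappa)+O(\delta)=O(\eps_{r,k})$. The second is $O(\eps_{r,k})$ by \eqref{J} with $t=r$. The third is $O((\eps_r+D)\eps_k)$ by \eqref{E2} and \eqref{J} with $t=0$. Taking the supremum over $\kappa$ we get $|Q\psi_h|_1\lesssim\eps_{r,k}+h|Q\psi_h|_1$. For small $h$ the last term can be absorbed, so $D\lesssim\eps_{r,k}$.
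\end{proof}

\subsection{Main error bounds}\label{sec54}
For $0\le r,t\le k$ and $j\in\{0,1,2\}$ we define
\[
 \nu_j:=\min\{r+j+t,\ k+t,\ k+r\},\qquad
 \delta_*:=\begin{cases}h^{q+1}&\text{if }r,t\ge1,\\ \sigma&\text{otherwise}.\end{cases}
\]
Recall that $h^{q+1}\lesssim\sigma\lesssim h^q$, and that $\sigma\sim h^{q+1}$ if $\rho\sim h$. From $h\sigma\lesssim\delta\lesssim\sigma\lesssim h$ we obtain
\begin{equation}\label{expl}
 \eps_{r+j,t}+\eps_{r,t+j}\lesssim h^{\nu_j}+\delta_* .
\end{equation}

\begin{theorem}\label{thmMain}
Let $\Gamma$ have any genus, let Assumptions~\ref{ass1} and \ref{ass2} hold, and let $h\le h_0$. Then $(\psi_h,\phi_h)$, given by \eqref{disc} in case {\rm(A)} and by \eqref{filter} in case {\rm(B)}, is well defined. For $0\le r,t\le k$, with constants independent of $\alpha$,
\begin{align*}
 \|\psi-\psi_h\|_A&\lesssim\big(h^{\min\{r+2,k\}}+\sigma\big)\|\blf\|_{H^r},&
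 \|\psi-\psi_h\|_{1-t}&\lesssim\big(h^{\nu_2}+\delta_*\big)\|\blf\|_{H^r},\\
 \|\phi-\phi_h\|_A&\lesssim\big(h^{r}+\sigma\big)\|\blf\|_{H^r},&
 \|\phi-\phi_h\|_{H^{1-t}}&\lesssim\big(h^{r+t}+\delta_*\big)\|\blf\|_{H^r}.
\end{align*}
In particular, for $r=k$,
\begin{align}
 \|\psi-\psi_h\|_0+\|\phi-\phi_h\|_{L^2}+h\big(\|\psi-\psi_h\|_A+\|\phi-\phi_h\|_A\big)&\lesssim\big(h^{k+1}+h^{q+1}\big)\|\blf\|_{H^k},\label{opt}\\
 |\per\psi-\per\psi_h|&\lesssim\big(h^{2k}+h^{q+1}\big)\|\blf\|_{H^k}.\label{flux}
\end{align}
\end{theorem}
\begin{proof}
We may assume $\|\blf\|_{H^r}=1$. By Lemma~\ref{lemStab} and \eqref{geo1} in case (A), and by Lemma~\ref{lemFilter} in case (B), the discrete solution is well defined and Theorem~\ref{thmAux} applies with $D\lesssim\eps_{r,k}$. We have $\eps_{r,k}\le\eps_{r,l}$ and $\eps_{r,k}\lesssim\eps_l$ for every $l$. Therefore \eqref{E1}--\eqref{E3} hold without the term $D$, and the four bounds follow from \eqref{expl}. For \eqref{opt} take $t=1$, and for \eqref{flux} take $t=k$.
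\end{proof}

\begin{remark}\label{remCompare}
We compare with \cite[Theorem~5.8]{BR}, which is the case $\gen=0$, $\alpha=1$, $q=\infty$. There the gradient part of $\blf$ affects neither $\psi$ nor $\psi_h$, so $\|\blf\|_{H^r}$ can be replaced by $\|\psi\|_{H^{r+3}}$. For $t=0$ we recover the orders of that theorem. The order for $\phi$ in $L^2$ rises from $\min\{r+1,k\}$ to $r+1$, and the bounds for $\psi$ with $t\ge1$ have no counterpart there. For $k=2$, $q=1$, $\rho=h$, Theorem~\ref{thmMain} gives second order for $\psi$ and $\phi$ both in $\|\cdot\|_A$ and in $L^2$. These are the rates observed in the experiments of \cite[Section~7]{BR}. For $\gen\ge1$, \eqref{flux} says that the fluxes across the curves $\gamma_i$ converge with doubled order, up to the geometry error.
\end{remark}

\section{Error analysis for velocity and pressure}\label{sec6}

\begin{theorem}\label{thmRec}
Under the assumptions of Theorem~\ref{thmMain}, the solutions $\bu_h=(u_{h,i})_{i=1}^3$ of \eqref{velh} and $p_h$ of \eqref{presh} satisfy, for $0\le r,t\le k$,
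\begin{align*}
 \|\bu-\bu_h\|_A&\lesssim\big(h^{\min\{r+1,k\}}+\sigma\big)\|\blf\|_{H^r},&
 \|\bu-\bu_h\|_{H^{1-t}}&\lesssim\big(h^{\nu_1}+\delta_*\big)\|\blf\|_{H^r},\\
 \|p-p_h\|_A&\lesssim\big(h^{r}+\sigma\big)\|\blf\|_{H^r},&
 \|p-p_h\|_{H^{1-t}}&\lesssim\big(h^{r+t}+\delta_*\big)\|\blf\|_{H^r}.
\end{align*}
In particular, for $r=k$,
\[
 \|\bu-\bu_h\|_{L^2}+\|p-p_h\|_{L^2}+h\big(\|\bu-\bu_h\|_A+\|p-p_h\|_A\big)\lesssim\big(h^{k+1}+h^{q+1}\big)\|\blf\|_{H^k}.
\]
\end{theorem}
\begin{proof}
Let $\|\blf\|_{H^r}=1$. By \eqref{reg} and \eqref{pres} we have $\|\bu\|_{H^{r+2}}+\|p\|_{H^{r+1}}\lesssim1$. As shown in the previous proof, \eqref{E1}--\eqref{E3} hold without the term $D$. In particular $|\psi_h|_1+\|\phi_h\|_{L^2}\lesssim1$.

The vectors $\be_i\times\bn$ and $\blf$ are tangential, and $\bB=\bP\bB\bP$. By \eqref{geo0}, the right-hand sides of \eqref{velh} and \eqref{presh} therefore differ by $O(\delta|\eta_h|_1)$ from those of \eqref{vel} and \eqref{pres} evaluated at $(\psi_h,\phi_h,\eta_h)$. So Lemma~\ref{lemScalar} applies with $D'\lesssim\delta$.

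For $v=u_i$ we take $l=r+1$ and $\by=(\phi_h-\phi)\,\be_i\times\bn+n_i\bB\vcurlG(\psi_h-\psi)$. By \eqref{E1}, and by \eqref{E3} with $t+1$ in place of $t$,
\[
 \|\by\|_{H^{-t}}\lesssim\|\phi-\phi_h\|_{H^{-t}}+\|\psi-\psi_h\|_{1-t}\lesssim\eps_{r,t+1}+\eps_{r+1,t}.
\]
In particular $\|\by\|_{L^2}\lesssim\eps_{r+1}$. Hence $\|u_i-u_{h,i}\|_A\lesssim\eps_{r+1}$ and $\|u_i-u_{h,i}\|_{H^{1-t}}\lesssim\eps_{r+1,t}+\eps_{r,t+1}$.

For $v=p$ we take $l=r$ and $\by=K\vcurlG(\psi_h-\psi)$, so that $\|\by\|_{H^{-t}}\lesssim\eps_{r,t}$ by \eqref{E2}. Hence $\|p-p_h\|_A\lesssim\eps_r$ and $\|p-p_h\|_{H^{1-t}}\lesssim\eps_{r,t}$. We conclude with \eqref{expl}.
\end{proof}

\begin{remark}
For $k=q=1$, linear elements on a piecewise planar surface give a velocity of second order in $L^2$ and first order in $H^1$. The reconstruction in \cite{BR} needs a quadratic stream function for these orders. The proofs of Theorems~\ref{thmMain} and \ref{thmRec} use the finite element space only through Assumption~\ref{ass2}. They therefore apply to the surface finite element method \cite{De,DE} as well, with $s_h:=0$ and $\sigma:=\delta$.
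\end{remark}

\section{Sharpness of the error bounds}\label{sec7}
The first two entries of $\nu_j=\min\{r+j+t,k+t,k+r\}$ are limits of approximation. The third has a different cause: there are forces that the discrete problem does not see.

\begin{theorem}\label{thmSharp}
Let $\Gamma_h=\Gamma$ be the unit sphere, $\alpha=1$ and $q=\infty$. Let $V_h$ be the piecewise polynomial space of degree $k$ on any shape regular, quasi-uniform family of meshes. Let $(v,j)$ be one of $(\psi,2)$, $(\bu,1)$, $(\phi,0)$, $(p,0)$, and let $0\le r,t\le k$. For every small $h$ there is a smooth force $\blf\ne0$ with
\[
 \|v-v_h\|_{1-t}\gtrsim h^{\nu_j}\|\blf\|_{H^r}.
\]
\end{theorem}
\begin{proof}
Here $b_K=0$. So any smooth $\psi$ is the solution for $\blf=-\frac12\vcurlG\DeltaG\psi$, and any smooth $p$ with mean zero is the pressure for $\blf=\gradG p$. We prove the lower bound separately for each of the three exponents. For $j=0$ only the first is needed.

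\emph{The exponent $r+j+t$.} Choose $M\sim h^{-1}$ with $M^2>\dim V_h$. Let $W$ be spanned by the spherical harmonics of degrees $M,\dots,2M$, so that $\dim W>3\dim V_h$. The operator $\DeltaG$ and the components of $\vcurlG$ map $W$ into itself. For $v\ne p$, a dimension count gives a $\psi\in W\setminus\{0\}$ such that every component of $v$ is orthogonal to the traces of $V_h$ in $H^{1-t}(\Gamma)/\R$. Then
\[
 \|v-v_h\|_{1-t}\ge\|v\|_{1-t}\sim M^{3-j-t}\|\psi\|_{L^2}\sim M^{-(r+j+t)}\|\blf\|_{H^r}.
\]
For $v=p$ we argue in the same way with $p\in W$.

\emph{A function orthogonal to $V_h$.} In the stereographic coordinate $\zeta=(x_1+\mathrm ix_2)/(1-x_3)$, the products of $1,x_1,x_2,x_3$ with $1+|\zeta|^2$ are polynomials in $\zeta,\bar\zeta$ of degree at most one in $\zeta$. Hence the operator
\[
 \mathcal D\xi:=\operatorname{Re}\,\partial_\zeta^{k+1}\big[(1+|\zeta|^2)^k\xi\big],
\]
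which has order $k+1$, annihilates the traces of all polynomials of degree at most $k$ on $\R^3$. We fix a small closed cap $O$ centered on the equator and a smooth function $z$ that equals $2(1+|\zeta|^2)^{-k}\operatorname{Re}\zeta^{k+1}$ near $O$. Then $\mathcal Dz=(k+1)!$ on $O$.

The cap contains $\sim h^{-2}$ disjoint geodesic discs of radius $h$. Each of them meets a bounded number of tetrahedra, and the planes of their faces cut the sphere in circles. The points within distance $c_0h$ of such a circle cover an area $O(c_0h^2)$ of the disc. For a small fixed $c_0$, each disc therefore contains a disc of radius $c_0h$ that lies inside one tetrahedron. Let $w_0\ge0$ be a sum of scaled bump functions of height one on these smaller discs. Then $(w_0,1)\gtrsim1$ and $\|w_0\|_{H^s}\lesssim h^{-s}$ for $s\ge0$. With the formal adjoint $\mathcal D^*$, the function $w:=\mathcal D^*w_0$ satisfies
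\begin{equation}\label{w}
 (w,\eta_h)=0\ \text{ for all }\eta_h\in V_h,\qquad (w,z)\gtrsim1,\qquad \|w\|_{H^{s-k-1}}\lesssim h^{-s}\quad(s\ge0).
\end{equation}
In particular, $w$ has mean zero. It is supported in $O$.

\emph{The exponent $k+t$.} If a smooth function $y$ equals $z$ on $O$, then for all $\eta_h\in V_h$
\[
 1\lesssim(w,y-\eta_h)\lesssim\|w\|_{H^{t-1}}\|y-\eta_h\|_{1-t}\lesssim h^{-(k+t)}\|y-\eta_h\|_{1-t}.
\]
For $v=\psi$ take $\psi=y=z$. For $v=\bu$, note that $u_3$ is the derivative of $\psi$ with respect to the longitude. Integrating $z$ in that variable and cutting off, we find a smooth $\psi$ with $y:=u_3=z$ on $O$. In both cases $\blf$ does not depend on $h$.

\emph{The exponent $k+r$.} Let $\psi$ solve $\DeltaG^2\psi=-w$. For the corresponding force we have $g(\xi)=(w,\xi)$ and $\|\blf\|_{H^r}\lesssim\|w\|_{H^{r-1}}\lesssim h^{-(k+r)}$. By \eqref{w} the discrete right-hand side vanishes. Hence $\psi_h=0$, $\phi_h=0$ and $\bu_h=0$. On the other hand,
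\[
 1\lesssim(w,z)=-(\psi,\DeltaG^2z)=(\bu,\vcurlG\DeltaG z).
\]
The functions $\DeltaG^2z$ and $\vcurlG\DeltaG z$ are fixed, smooth and have mean zero. So $\|\psi\|_{1-t}\gtrsim1$ and $\|\bu\|_{1-t}\gtrsim1$, which completes the proof.
\end{proof}

\begin{remark}
For $k=1$ the last example satisfies $\|\psi\|_{H^s}\lesssim h^{2-s}$ for every real $s\ge2$, by \eqref{w}. Thus
\[
 |\psi-\psi_h|_1\gtrsim\|\psi-\psi_h\|_0\gtrsim h^{s-2}\|\psi\|_{H^s}.
\]
So in the bound $|\psi-\psi_h|_1\lesssim h\|\psi\|_{H^3}$ of \cite[Remark~5.3]{BR}, the $H^3$ norm cannot be replaced by an $H^s$ norm with $s<3$. The same is true for every linear method that uses the force only through the values $g(\xi_h)$, $\xi_h\in V_h$. Together with Theorems~\ref{thmMain} and \ref{thmSharp} for $r=k-2$, this shows that in the setting of Remark~\ref{remCompare} the estimate $|\psi-\psi_h|_1\lesssim h^k\|\psi\|_{H^{k+1}}$ holds in general if and only if $k\ge2$, and $\|\psi-\psi_h\|_0\lesssim h^{k+1}\|\psi\|_{H^{k+1}}$ if and only if $k\ge3$. Theorem~\ref{thmSharp} concerns the terms $h^{\nu_j}$; we make no claim about the sharpness of the geometry terms.
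\end{remark}

\end{document}
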